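\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Proca Fields and the Phases of\\ Symmetric Mass Generation in 2d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study 2d Abelian chiral gauge theories with Higgs fields, for any number of fermions and any anomaly-free charges. Each is exactly equivalent, at all couplings, to scalars coupled to Proca fields with charge-dependent boundary conditions. For the model of symmetric mass generation studied by Mouland, Tong and Zan, the Proca theory factorises, so the phase boundaries are straight lines. We prove that, in a lattice regularisation, its charged correlators distinguish four phases at every gauge coupling. At weak gauge coupling we determine the phase diagram for $N$ Dirac fermions. Whenever the free fermions are stable, the Higgs sector can be chosen so that one continuous transition leads from $c=N$ to $c=0$, with no further tuning and no additional symmetry.
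\end{abstract}

\section{Introduction}

This paper is about how massless fermions in two dimensions pass into a gapped phase while keeping a chiral symmetry intact. The phenomenon is called symmetric mass generation \cite{review}.

One way to achieve it is to couple the fermions to gauge fields and Higgs fields \cite{tong}. The fermions are massless in the Higgs phase and gapped in the confining phase. Mouland, Tong and Zan (MTZ) examined this for two Dirac fermions with a $U(1)^2$ symmetry \cite{mtz}. By extrapolating from deep in the Higgs phase, they proposed a phase diagram in which a $c=2$ region, two $c=1$ regions and a gapped region meet at a point. The transitions themselves were left as a problem of strong coupling. To go directly from $c=2$ to $c=0$ one has to pass through the meeting point, by tuning two parameters or by imposing an extra $\Z_4$ symmetry.

The same model has since been used to build chiral boundary conditions \cite{abmh}. Chiral gauge theories without Higgs fields now have exact lattice formulations \cite{bcj,seifnashri,lushao} and have been studied by Hamiltonian truncation \cite{cohen}. The gapped phase produced by multi-fermion interactions \cite{haldane,wangwen} has been found both numerically \cite{zeng,zakharov} and analytically \cite{lushao}. To our knowledge, none of this work controls the interior of the phase diagram with dynamical Higgs fields. Here we do so, and we remove the restriction to two fermions. There are three results.

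\subsubsection*{An Exact Duality}

It has been known since Schwinger that massless fermions give the photon a mass \cite{schwinger}. Kutasov and Schwimmer showed that the massive sector of a 2d gauge theory sees its massless fermions only through the level of their current algebra \cite{ks}. In Section \ref{dualsec} we turn this idea, for Abelian theories, into an equality of complete finite-volume Hamiltonians, with an arbitrary scalar potential. The fermions are replaced by a Proca mass and a twisted boundary condition for the scalars. The twist changes the lowest energy in each charge sector by at most a constant over the size of the system. The derivation uses only operator bosonisation and involves no approximation.

\subsubsection*{Two Dirac Fermions}

In Section \ref{twosec} we find that the Proca dual of the MTZ model is two decoupled theories. Its phase diagram is therefore a product at all couplings, which explains the meeting point.

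The Proca theory has a positive measure, so correlation inequalities apply. On a triangular lattice, we prove that each factor has a single threshold separating massive from gapless charge. This holds for every gauge coupling and every member of the MTZ family, including the 3450 model. This part is mathematically rigorous. It concerns charged correlators at fixed lattice spacing, and does not determine central charges.

\subsubsection*{A Direct Transition}

The transitions need not be strongly coupled. In Section \ref{manysec} we show that they are under control when the gauge coupling is small compared to the scales of the Higgs sector, and we obtain the phase diagram for $N$ Dirac fermions. This part is a renormalisation group calculation with a small parameter, rather than a theorem.

The main outcome is that the intermediate phases can be avoided. Take any anomaly-free $U(1)^N$ symmetry for which the free fermions are stable, meaning that all symmetric vertex operators are irrelevant. Then there is an open set of Higgs sectors for which a single Berezinskii--Kosterlitz--Thouless (BKT) transition takes $c=N$ to $c=0$. For the 3450 symmetry, it is enough to change one scalar charge in the MTZ model.

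A direct BKT transition was seen numerically in \cite{zeng}, with the two gapping interactions given equal couplings. In our transition just one operator becomes marginal, and its condensation makes the others relevant. This mechanism is known in binary superfluids \cite{kde}. What is new is that it can be arranged for every stable chiral symmetry, at any $N$.

\section{From Fermions to Proca Fields}\label{dualsec}

Consider a $U(1)^r$ gauge theory with $N$ left-moving fermions of integer charges $Q_{ia}$ and $N$ right-moving fermions of integer charges $\bar Q_{ia}$, where $a=1,\dots,r$. The anomalies cancel when
\begin{equation}
Q^TQ=\bar Q^T\bar Q\equiv K\ . \label{anomaly}
\end{equation}
We take $K$ to be invertible. For each $U(1)$ we add a scalar $\phi_a$ of unit charge, so that
\begin{equation}
{\cal L}=\sum_a\left(\frac{(F^a_{01})^2}{2e_a^2}+|(\partial_\mu-iA^a_\mu)\phi_a|^2\right)-V(|\phi_1|^2,\dots,|\phi_r|^2)+{\cal L}_{\rm fermion}\ . \label{uv}
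\end{equation}
A global $U(1)^r$ rotates the scalars, and we call its charges $n\in\Z^r$. In the Higgs phase it acts on the fermions with the chiral charges $Q$ and $\bar Q$.

We will compare this to the Proca theory
\begin{equation}
{\cal L}_{\rm Proca}=\sum_a\left(\frac{(dB^a)_{01}^2}{2e_a^2}+|(\partial_\mu-iB^a_\mu)\Phi_a|^2\right)+\frac{K_{ab}}{2\pi}B^a_\mu B^{b\mu}-V(|\Phi_a|^2)\ , \label{proca}
\end{equation}
which has neither fermions nor gauge symmetry. Throughout, we write $K(x)=x^TKx$, and similarly for other symmetric matrices. Inequalities between matrices are inequalities between quadratic forms.

\subsection{The Hilbert Space}

We work on a circle of circumference $L$ with antiperiodic fermions. As in the classic treatments of the Schwinger model \cite{manton,hh}, we choose the gauge $A^a_1=\alpha^a(t)/L$.

The fermion Fock space splits into sectors labelled by the left- and right-moving fermion numbers $\lambda=(\lambda_-,\lambda_+)\in\Z^{2N}$. Each sector is a Fock space for the non-zero modes of the currents $j_{\mp,i}$. This is an identity of Hilbert spaces, so no $\Z_2$ gauging remains to be done.

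Define two sets of vectors in $\Z^{2N}$,
\begin{equation}
\ell_a=(Q_{ia},-\bar Q_{ia})\ \ \ {\rm and}\ \ \ \bar\ell_a=(Q_{ia},\bar Q_{ia})\ .
\end{equation}
In the Euclidean inner product, anomaly cancellation becomes
\begin{equation}
\ell_a\cdot\ell_b=\bar\ell_a\cdot\bar\ell_b=2K_{ab}\ \ \ {\rm and}\ \ \ \ell_a\cdot\bar\ell_b=0\ . \label{orth}
\end{equation}
Let $\Lambda$ be the lattice generated by the $\ell_a$. The vertex operator ${\cal O}_\nu$ with $\lambda=\nu^a\ell_a$ is a gauge-invariant Lorentz scalar, with dimension $K(\nu)$ in the free theory. It is the 't Hooft vertex for flux $\nu\in\Z^r$.

The Hamiltonian is
\begin{equation}
H=H_{\rm osc}+\frac{\pi}{L}\left|\lambda+\frac{\alpha^a\ell_a}{2\pi}\right|^2+H_\phi(\alpha)+\sum_a\frac{e_a^2}{2}\int dx\,E_a^2\ . \label{ham}
\end{equation}
Here $H_{\rm osc}$ is the energy of the current oscillators, including their Casimir energy, and $H_\phi(\alpha)$ is the full interacting Hamiltonian of the scalars in the holonomy $\alpha$. The zero mode of $E_a$ is $-i\partial/\partial\alpha^a$. Its other modes are fixed by Gauss' law,
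\begin{equation}
\partial_xE=J_-+J_++\rho_\phi\ \ \ {\rm with}\ \ \ J_-=Q^Tj_-\ ,\ \ J_+=\bar Q^Tj_+\ , \label{gauss}
\end{equation}
where $\rho_\phi$ is the scalar charge density. The integral of this equation says that $f+n=0$, where $f_a=\bar\ell_a\cdot\lambda$ is the gauge charge of the fermions. We now simplify \eqref{ham} in three steps.

First, the oscillators. By \eqref{anomaly}, both $QK^{-1/2}$ and $\bar QK^{-1/2}$ have orthonormal columns. Separate orthogonal rotations of the left- and right-moving oscillators then give
\begin{equation}
H_{\rm osc}=\pi\int dx\,\Big(K^{-1}(J_-)+K^{-1}(J_+)\Big)_{\text{non-zero modes}}+H_\perp\ . \label{osc}
\end{equation}
Both $J_-$ and $J_+$ have level $K$. The term $H_\perp$ describes $N-r$ free oscillator towers of each chirality. They commute with $J_\pm$ and appear nowhere else in $H$.

Second, the zero modes. Using \eqref{orth}, we decompose
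\begin{equation}
\lambda=w^a\ell_a+\tfrac12(K^{-1}f)^a\,\bar\ell_a+\lambda_\perp\ \ \ {\rm with}\ \ \ w^a=\tfrac12(K^{-1})^{ab}\,\ell_b\cdot\lambda\ , \label{w}
\end{equation}
where $\lambda_\perp$ is orthogonal to all $\ell_a$ and $\bar\ell_a$. Then
\begin{equation}
\frac{\pi}{L}\left|\lambda+\frac{\alpha^a\ell_a}{2\pi}\right|^2=\frac{2\pi}{L}\left[K\Big(w+\frac{\alpha}{2\pi}\Big)+\frac14K^{-1}(f)\right]+\frac{\pi}{L}|\lambda_\perp|^2\ . \label{zero}
\end{equation}

Third, the large gauge transformations. They leave the oscillators alone and act as
\begin{equation}
\alpha\to\alpha+2\pi\nu\ ,\qquad \lambda\to\lambda-\nu^a\ell_a\ ,\qquad \phi_a\to e^{2\pi i\nu^ax/L}\phi_a\ .
\end{equation}
They commute with one another, because the ${\cal O}_\nu$ are mutually local bosons, and they act freely on $\lambda$. An invariant state is therefore specified by its wavefunction on one representative of each class in $\Z^{2N}/\Lambda$, with $\alpha$ ranging without constraint over $\R^r$. Phases in the transformation law affect only the other representatives. Theta angles are removed by conjugating with $e^{i\theta\cdot\alpha/2\pi}$.

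\subsection{The Duality}

Now quantise \eqref{proca} with the boundary condition
\begin{equation}
\Phi_a(x+L)=e^{2\pi iw^a}\Phi_a(x)\ .
\end{equation}
We call the Hamiltonian in the sector of charge $n$ $H_{\rm Proca}(n,w)$. Up to unitary equivalence, it depends only on $w$ modulo $\Z^r$.

Introduce real Stueckelberg fields by writing $B=A+d\chi$ and $\Phi_a=e^{i\chi^a}\phi_a$. We take $\phi$ to be periodic and $\chi(x+L)=\chi(x)+2\pi w$. The gauge parameters are periodic real functions, so we can set $A_1=\alpha/L$ with $\alpha\in\R^r$. If $\Pi$ is the momentum conjugate to $\chi$, then the Stueckelberg fields have charge density $-\Pi$ and energy
\begin{equation}
H_\chi=\int dx\left[\frac{\pi}{2}K^{-1}(\Pi)+\frac{1}{2\pi}K\Big(\partial_x\chi+\frac{\alpha}{L}\Big)\right]\ .
\end{equation}
The combinations $J_\mp=-\frac12(\Pi\pm K\partial_x\chi/\pi)$ are commuting left- and right-moving currents of level $K$. In terms of them, Gauss' law is \eqref{gauss}. The non-zero modes of $H_\chi$ give the first term of \eqref{osc}. The zero modes give the square bracket in \eqref{zero}, with $f=-\int dx\,\Pi=-n$. The scalar and electric terms are the same operators as in \eqref{ham}, and are renormalised in the same way.

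Every term has now been matched, and we have
\begin{equation}
H\;\cong\bigoplus_{\lambda\in\Z^{2N}/\Lambda}\left[H_{\rm Proca}\big(-f(\lambda),w(\lambda)\big)+H_\perp+\frac{\pi}{L}|\lambda_\perp|^2\right]\ . \label{duality}
\end{equation}
This holds for all $e_a$, $V$ and $L$. The electric fields, the operators $|\phi_a|^2$ and the global currents map to their counterparts in the Proca theory.

\subsubsection*{Theories Without Scalars}

As a check, remove the scalars. Then $f=0$ and the twist has nothing to act on. The classes that share a given $\lambda_\perp$ differ by elements of $(\Z^{2N}\cap\R\Lambda)/\Lambda$. By the Smith normal form, this group has order
\begin{equation}
d=\gcd\left\{r\times r\ \text{minors of}\ \begin{pmatrix}Q\\ \bar Q\end{pmatrix}\right\}\ .
\end{equation}
The spectrum is that of $r$ free massive bosons and $d$ copies of a $c=N-r$ CFT, whose vertex operators have dimension $\frac12|\lambda_\perp|^2$. We have $d=1$ precisely when the gauge group acts faithfully on the fermions.

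This reproduces the examples worked out one at a time in \cite{mtz}. With $k=p^2+q^2$, their vector-like $U(1)^2$ theory has $d=k$. Their chiral $U(1)^2$ theory has $d=\gcd(k,2pq,p^2-q^2)$, which is 1 for $pq$ even and 2 for $pq$ odd. The 3450 gauge theory has $d=1$.

\subsubsection*{Theories of Symmetric Mass Generation}

From now on we set $r=N$ and $d=1$. This covers every faithful, anomaly-free $U(1)^N$ symmetry of $N$ Dirac fermions. There are no perpendicular modes, and $f$ is an isomorphism from $\Z^{2N}/\Lambda$ to $\Z^N$. The twist is then fixed by the charge, $w=\Theta n$ modulo $\Z^N$, for a rational matrix $\Theta$ that can be read off from \eqref{w}. The duality becomes
\begin{equation}
H\;\cong\bigoplus_{n\in\Z^N}H_{\rm Proca}(n,\Theta n)\ . \label{smg}
\end{equation}
The chiral nature of the theory is contained entirely in $\Theta$, and the neutral sector is untwisted. When the scalar masses are large and positive, all fields in \eqref{proca} are massive and weakly coupled, so there is a unique, gapped, symmetric ground state.\footnote{This phase may be an Arf theory, which antiperiodic boundary conditions do not detect. This is the distinction between classes ${\cal V}$ and ${\cal A}$ in \cite{bst,abmh}.}

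\subsection{The Twist Does Not Change Masses}

Let ${\cal E}_n(w)$ be the lowest energy of $H_{\rm Proca}(n,w)$. In the Stueckelberg variables, $w$ enters only through the term $\frac{2\pi}{L}K(w+\alpha/2\pi)$. So, for any fixed $w_0$, the variational principle expresses
\begin{equation}
{\cal E}_n(w)-\frac{2\pi}{L}K(w-w_0)
\end{equation}
as an infimum of affine functions of $w$. This combination is therefore concave.

In particular ${\cal E}_n$ is continuous. Being periodic, it has a minimum, which we choose as $w_0$. A concave function lies below a supporting plane at $w_0$. This plane must be horizontal, since otherwise ${\cal E}_n$ would drop below its minimum nearby. Using periodicity to set $|w^a-w^a_0|\le\frac12$, we find
\begin{equation}
0\le{\cal E}_n(w)-{\cal E}_n(w_0)\le\frac{2\pi}{L}K(w-w_0)\le\frac{\pi}{2L}\sum_{a,b}|K_{ab}|\ . \label{twist}
\end{equation}
The bound is independent of all couplings. As $L\to\infty$, the lightest state of charge $n$ has the same mass in the chiral gauge theory as in the untwisted Proca theory.

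\section{Two Dirac Fermions}\label{twosec}

The MTZ model has the charges
\begin{equation}
\begin{array}{c|cccc|cc}
&\psi_{-1}&\psi_{-2}&\psi_{+1}&\psi_{+2}&\phi_1&\phi_2\\ \hline
G_1&p&q&p&q&1&0\\
G_2&q&-p&-q&p&0&1
\end{array}\label{mtzcharges}
\end{equation}
with $p,q$ positive and co-prime and $pq$ even, so that $k=p^2+q^2\ge5$. Each scalar has its own mass $m_a^2$ and quartic coupling, and $V=V_1(|\phi_1|^2)+V_2(|\phi_2|^2)$. The 3450 symmetry arises for $(p,q)=(2,1)$.

\subsection{Factorisation}

Every fermion couples to both gauge fields, but $K=k\mathbf{1}$ is diagonal. The Proca theory is therefore a sum of two decoupled theories, each with one scalar and one vector. Calling their Hamiltonians $h_1$ and $h_2$, we have
\begin{equation}
H\;\cong\bigoplus_{n\in\Z^2}\Big[h_1\big(n_1,(\Theta n)^1\big)+h_2\big(n_2,(\Theta n)^2\big)\Big]\ .
\end{equation}
For the 3450 model, evaluating \eqref{w} on the four unit vectors $\lambda$ gives
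\begin{equation}
\Theta n=\left(\frac{n_1}{2}-\frac{n_2}{5}\ ,\ \frac{n_2}{2}+\frac{n_1}{5}\right)\quad{\rm mod}\ \Z^2\ .
\end{equation}
The halves are Jordan--Wigner signs. The fifths are the only way in which one factor knows about the other.

The neutral sector is an exact tensor product. By \eqref{twist}, the mass of the lightest state of any given charge is also a sum of two terms, each depending on the couplings of one factor. Hence \emph{every phase boundary in the $(m_1^2,m_2^2)$-plane is a straight line parallel to an axis}. A transition of the first factor must cross a transition of the second, with no need for a symmetry that exchanges them.

\subsection{Bounds From the Lattice}\label{latsec}

It remains to show that each factor has a transition. Our bounds hold for any $N$ and $K$, so we derive them in that generality.

We freeze the radial modes, writing $\Phi_a=v_ae^{i\sigma^a}$. The scalar kinetic term is then $\frac{1}{2\pi}S(d\sigma-B)$, with stiffness $S={\rm diag}(2\pi v_a^2)$. More generally, we allow any positive matrix $S$. We regulate the Euclidean Proca theory on a triangular lattice, with the Villain action
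\begin{equation}
I=\sum_{\rm faces}\sum_a\frac{(dB^a)^2}{2g_a}+\frac{1}{2\kappa}\sum_{\rm links}K(B)+\frac{1}{2\kappa}\sum_{{\rm links\ in}\ \Omega}S(d\sigma-B+2\pi z)\ . \label{lattice}
\end{equation}
Here $z\in\Z^N$ is summed over on each link, $g_a$ is $e_a^2$ times the area of a face, and $\kappa=\sqrt3\,\pi$ matches the continuum normalisation. The scalars live in a finite connected region $\Omega$ with free boundary conditions. The first two terms define a Gaussian measure for $B$ on the whole lattice, with covariance
\begin{equation}
D=\left(K/\kappa+d^Tg^{-1}d\right)^{-1}\ ,\qquad 0\le D\le\kappa K^{-1}\ .
\end{equation}

We want the correlator of charge $u\in\Z^N$, namely $G_u(x,y)=\langle e^{iu\cdot(\sigma_x-\sigma_y)}\rangle$. Poisson resummation trades $z$ for a current $j\in\Z^N$ on each link. The integral over $\sigma$ fixes the divergence of $j$, and the integral over $B$ is Gaussian. This gives
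\begin{equation}
G_u(x,y)=\frac{\sum_{{\rm div}\,j=u(\delta_x-\delta_y)}e^{-C(j)/2}}{\sum_{{\rm div}\,j=0}e^{-C(j)/2}}\ \ \ {\rm with}\ \ \ C=\kappa S^{-1}+D\ . \label{currents}
\end{equation}
For every value of the gauge couplings,
\begin{equation}
\kappa S^{-1}\le C\le\kappa\left(S^{-1}+K^{-1}\right)\ . \label{sandwich}
\end{equation}

We now use two inequalities of Regev and Stephens-Davidowitz \cite[Section 4]{rsd}, which were brought to bear on BKT physics in \cite{ahps}. For a lattice $\Gamma$, a vector $j_0$ and a positive form $C$, the ratio
\begin{equation}
\sum_{j\in\Gamma+j_0}e^{-C(j)/2}\Big/\sum_{j\in\Gamma}e^{-C(j)/2}
\end{equation}
cannot increase (i) when $C$ is increased, or (ii) when $\Gamma$ is replaced by a sublattice.\footnote{Lattices of less than full rank are covered by adding generators and sending their lengths to infinity.}

Equation \eqref{currents} has this form. The lattice $\Gamma$ consists of the conserved currents in $\Omega$, and $j_0$ is a current $u$ flowing along a fixed path from $x$ to $y$. By (ii), $G_u$ grows with $\Omega$. Since $G_u\le1$, it has an infinite-volume limit. By (i), $G_u$ is a non-decreasing function of $S$.

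\subsubsection*{The Confining Phase}

Suppose that $S\le s\mathbf{1}$. By (i) and \eqref{sandwich}, we get an upper bound on $G_u$ by replacing $C$ with $(\kappa/s)\mathbf{1}$. The $N$ components then decouple and each contributes a factor of at most 1. Keep a component with $u_a\neq0$, say $u_a>0$.

Any current in its numerator contains a self-avoiding path $\gamma$ from $x$ to $y$ along which $j\ge1$. Subtracting a unit of current along $\gamma$ lowers $\sum j^2$ by $\sum_\gamma(2j-1)\ge|\gamma|$. It leaves a current with source $u_a-1$, and the sum over those is at most the denominator. There are at most $6\cdot5^{t-1}$ paths of length $t$, so
\begin{equation}
G_u(x,y)\le\frac65\sum_{t\ge{\rm dist}(x,y)}\left(5e^{-\kappa/2s}\right)^t\ .
\end{equation}
Every charged correlator therefore decays exponentially when
\begin{equation}
s<\frac{\sqrt3\,\pi}{2\ln5}=1.690\ldots \label{small}
\end{equation}

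\subsubsection*{The Higgs Phase}

For a lower bound, replace $C$ by the right-hand side of \eqref{sandwich}, using (i). Then keep only the currents that are integer multiples of $u$ on every link, using (ii). What remains is the spin correlator of the ordinary Villain model, with inverse temperature $\beta$ given by
\begin{equation}
\frac1\beta=\kappa\left(S^{-1}(u)+K^{-1}(u)\right)\ .
\end{equation}
This model is dual to an integer-valued height function $h$ on the honeycomb lattice, with weight $e^{-(\nabla h)^2/2\beta}$ on each link.

We need two known theorems. Lammers proved that this height function is delocalised when $1/\beta\le2\ln2$ \cite{lammers}. Aizenman, Harel, Peled and Shapiro proved that, when it is delocalised, the Villain correlator summed over the sites at any fixed distance is at least 1, even with free boundary conditions \cite[Theorem 1.3]{ahps}. We conclude that
\begin{equation}
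S^{-1}(u)+K^{-1}(u)\le\frac{2\ln2}{\sqrt3\,\pi}=0.2547\ldots\ \ \Longrightarrow\ \sum_{y:\,{\rm dist}(x,y)=R}G_u(x,y)\ge1\ \ \text{for all }R\ . \label{large}
\end{equation}
There are $6R$ sites in the sum, so exponential decay is impossible.

\subsection{The Phase Diagram}

Apply these bounds to one factor of the MTZ model, so that $K=k$ and $u=1$. The correlator is monotonic in $S=2\pi v^2$. There is therefore a single threshold $S_c(k,g)$ such that it decays exponentially for $S<S_c$ and fails to do so for $S>S_c$. Since $1/k\le1/5$ and $1/5+1/18.3<0.2547$, the bounds \eqref{small} and \eqref{large} give
\begin{equation}
1.69\le S_c(k,g)\le18.3\qquad\text{for all } k\ge5\text{ and all }g>0\ .
\end{equation}
This is why we chose a triangular lattice. The corresponding bound for the square lattice \cite{ahps} would require $k>6.7$, and would miss the 3450 model.

The phase diagram consists of four rectangles, distinguished by which of the two unit charges is gapless:
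\begin{equation}
\begin{array}{c|cc}
&S_1<S_c(k,g_1)&S_1>S_c(k,g_1)\\ \hline
S_2>S_c(k,g_2)&\text{second only}&\text{both}\\
S_2<S_c(k,g_2)&\text{neither}&\text{first only}
\end{array}
\end{equation}
This is the pattern proposed in \cite{mtz}. In particular, the gapless Higgs phase survives at any gauge coupling.

\section{Any Number of Fermions}\label{manysec}

For general $K$ there is no factorisation. We can still find the phase diagram, including its central charges, by choosing the right hierarchy of scales.

\subsection{A Weakly Coupled Transition}

First switch off the gauge couplings and put the scalars in their gapless phase. Below some scale $M$ they flow to $N$ compact bosons, with Lagrangian $\frac{1}{2\pi}S(d\sigma)$. In this section, $S$ denotes this \emph{renormalised} stiffness. A vortex of winding $\nu\in\Z^N$ has dimension $S(\nu)$, so the phase is stable if
\begin{equation}
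S(\nu)>2\ \ \ \text{for all}\ \nu\neq0\ . \label{regime}
\end{equation}
Decoupled scalars give a diagonal $S$. Off-diagonal entries come from interactions between the scalar currents, which preserve all symmetries. Any $S$ obeying \eqref{regime} can be realised, for example by adding a large vortex core energy to \eqref{lattice}.

Now turn on gauge couplings of order $e\ll M$. Between the scales $M$ and $e$, all vortices are irrelevant, and their fugacities $y_\nu$ fall by $(e/M)^{S(\nu)-2}$. At the scale $e$, the theory is therefore Gaussian up to positive powers of $e/M$. Below this scale we can drop the Maxwell term and minimise $S(d\sigma-B)+K(B)$ over $B$. This leaves compact bosons with stiffness
\begin{equation}
\Delta=\left(S^{-1}+K^{-1}\right)^{-1}\ . \label{Delta}
\end{equation}
By \eqref{smg}, the operator labelled by $\lambda\in\Z^{2N}$ has dimension $\Delta(w)+\frac14\Delta^{-1}(f)$. As $S\to\infty$ this tends to $\frac12|\lambda|^2$, and we recover $N$ free fermions. The symmetric vertex operators are the ${\cal O}_\nu$, which we now recognise as the vortices. They have dimension $\Delta(\nu)$. For the charges \eqref{mtzcharges}, this agrees with the dimensions found in \cite{mtz}.

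In terms of $2\pi$-periodic dual scalars $\tilde\sigma$, the Euclidean low-energy theory is
\begin{equation}
{\cal L}=\frac{1}{8\pi}\Delta^{-1}(\partial\tilde\sigma)-e^2\sum_\nu y_\nu\cos(\nu\cdot\tilde\sigma)\ ,\qquad 0<y_\nu\ll1\ . \label{sg}
\end{equation}
The fugacities are positive because the Euclidean Proca action is real.

Equation \eqref{Delta} has two consequences. The first is that $\Delta<K$, with $\Delta\to K$ as $S\to\infty$. Since $K(\nu)$ is an integer, some finite $S$ gives a stable $c=N$ phase if and only if
\begin{equation}
K(\nu)\ge3\ \ \ \text{for all}\ \nu\neq0\ . \label{stable}
\end{equation}
This says that no 't Hooft vertex is a two- or four-fermion operator.

The second is that $\Delta<S$. On the boundary of the $c=N$ phase we have $\Delta(\nu)\ge2$ for all $\nu\neq 0$, so \eqref{regime} still holds there. The \emph{whole boundary} lies in the regime of small fugacity. When a single pair $\pm\nu$ is close to marginal, the flow with logarithmic length scale $l$ is that of Kosterlitz \cite{kosterlitz},
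\begin{equation}
\frac{dy_\nu}{dl}=\big(2-\Delta(\nu)\big)y_\nu\ ,\qquad \frac{d\Delta^{-1}}{dl}\propto y_\nu^2\,\nu\nu^T\ , \label{kt}
\end{equation}
and there is a BKT transition at $\Delta(\nu)=2+O(y_\nu)$. For the MTZ model it sits at
\begin{equation}
S_a=\frac{2k}{k-2}+O\Big((e/M)^{4/(k-2)}\Big)\ .
\end{equation}
The leading term was given in \cite{mtz} as a rough estimate. We see that it is asymptotically exact, once $2\pi v_a^2$ is read as the renormalised stiffness.

\subsection{The Phase Diagram}\label{cascadesec}

A relevant cosine pins the field in its argument. Suppose that $\nu\cdot\tilde\sigma$ has been pinned for all $\nu$ in a sublattice $P$ that is primitive, meaning $P=\Z^N\cap\R P$. Split any other $\nu$ into a part in $\R P$ and a part that is $\Delta$-orthogonal to it. The vertex operator of the first part gets an expectation value. The operator that survives has dimension
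\begin{equation}
\Delta_P(\nu)=\min_{x\in\R P}\Delta(\nu-x)\ . \label{project}
\end{equation}
This is smaller than $\Delta(\nu)$ unless $\nu$ is orthogonal to $P$. So pinning one field can make another cosine relevant.

If $\Delta_P(\nu)<2$ for some $\nu\notin P$, then the generator of the line through $\nu$ in $\Z^N/P$ is relevant too. All the fugacities are positive, so the potential has a single minimum in this direction and no degeneracy arises. The pinned lattice grows to $\Z^N\cap(\R P+\R\nu)$. Starting from $P=0$, this cascade continues until it reaches a lattice $P_*$ with
\begin{equation}
\Delta_{P_*}(\nu)\ge2\ \ \ \text{for all}\ \nu\notin P_*\ . \label{end}
\end{equation}

The endpoint does not depend on the order of the steps. To see this, let $P'$ be any primitive sublattice obeying \eqref{end}. If $P\subset P'$ and $\Delta_P(\nu)<2$, then $\Delta_{P'}(\nu)\le\Delta_P(\nu)<2$, so $\nu\in P'$. The cascade never leaves $P'$, and $P_*$ is the unique smallest solution of \eqref{end}.

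This determines the phase diagram at weak coupling. Away from the phase boundaries, the infra-red theory has a single vacuum and
\begin{equation}
c=N-{\rm rank}\,P_*\ .
\end{equation}
The gapless charges are those with $n\cdot\nu=0$ for all $\nu\in P_*$. In the MTZ model $\Delta$ is diagonal, so pinning one field has no effect on the other. The four rectangles have $c=2,1,1$ and $0$.

\subsection{A Direct Transition}

\subsubsection*{The 3450 Model}

Take the fermions of \eqref{mtzcharges} with $(p,q)=(2,1)$, but give $\phi_1$ the charges $(1,-1)$. In a new basis for the gauge group, we have
\begin{equation}
\begin{array}{c|cccc|cc}
&\psi_{-1}&\psi_{-2}&\psi_{+1}&\psi_{+2}&\phi_1&\phi_2\\ \hline
G_1&2&1&2&1&1&0\\
G_1+G_2&3&-1&1&3&0&1
\end{array}
\qquad{\rm and}\qquad K=\begin{pmatrix}5&5\\5&10\end{pmatrix}\ .
\end{equation}
The Higgs phase has the same fermions and the same $U(1)^2$ symmetry as before. Three times the first row minus the second gives the charges $(3,4,5,0)$. We keep the scalars decoupled from each other, so that
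\begin{equation}
\Delta^{-1}=\begin{pmatrix}X&-\frac15\\-\frac15&Y\end{pmatrix}\ \ \ {\rm with}\ \ \ X=\frac25+\frac{1}{S_1}\ ,\ \ Y=\frac15+\frac{1}{S_2}\ .
\end{equation}
The vortex dimensions are
\begin{equation}
\Delta(\nu)=\frac{Y\nu_1^2+\frac25\nu_1\nu_2+X\nu_2^2}{XY-\frac{1}{25}}\ .
\end{equation}
For $\frac25<Y<X$ this binary form is reduced, so its shortest vectors are $\pm(1,0)$. They become marginal on the curve
\begin{equation}
X=\frac12+\frac{1}{25Y}\ ,
\end{equation}
where the condition $Y<X$ reads $Y<(5+\sqrt{41})/20$. Once $\tilde\sigma_1$ is pinned, \eqref{project} gives the second vortex dimension $1/Y$. The flow \eqref{kt} changes $X$ but not $Y$. So the second vortex is relevant if $Y>\frac12$.

Together, these conditions on $Y$ become
\begin{equation}
\frac{\sqrt{41}-1}{2}<S_2<\frac{10}{3}\ .
\end{equation}
For any $S_2$ in this window, lowering $S_1$ takes us from $c=2$ to $c=0$ in one step. Only one scalar mass has to be tuned. Exchanging $X$ and $Y$ gives a second arc of direct transitions.

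As an example, take $S_2=3$. The transition is at $S_1=40/7$. There the second vortex is irrelevant, with dimension $69/32$. Its projection onto the first is $\frac38(1,0)$, and its dimension splits as
\begin{equation}
\frac{69}{32}=\frac{9}{32}+\frac{15}{8}\ .
\end{equation}
A distance $\delta$ past the transition, $\tilde\sigma_1$ has the BKT gap $\mu_1\sim e\exp(-{\rm const}/\sqrt\delta)$. The operator $e^{3i\tilde\sigma_1/8}$ then has a non-zero expectation value \cite{lz}, which scales as $\mu_1^{9/32}$. This multiplies an operator of dimension $15/8$, and opens a second gap $\mu_2$ with $\mu_2^{1/8}\propto\mu_1^{9/32}$. Up to logarithms,
\begin{equation}
\mu_2\propto\mu_1^{9/4}\ .
\end{equation}
The two gaps close at the same point but at different rates. This distinguishes the transition from the $\Z_4$-symmetric one of \cite{mtz}, where they are equal.

\subsubsection*{The General Case}

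The same can be done for any charges obeying \eqref{stable}. In Appendix \ref{app} we prove that there is a positive form $\Delta_*<K$, and linearly independent vectors $\nu_{(1)},\dots,\nu_{(N)}\in\Z^N$, with two properties:
\begin{itemize}
\item[(a)] $\Delta_*(\nu_{(1)})=2$, and $\Delta_*(\nu)>2$ for all $\nu\neq0,\pm\nu_{(1)}$.
\item[(b)] $(\Delta_*)_{P_j}(\nu_{(j+1)})<2$ for $1\le j<N$, where $P_j=\Z^N\cap{\rm span}(\nu_{(1)},\dots,\nu_{(j)})$.
\end{itemize}
Since $\Delta_*<K$, the matrix $S_0=(\Delta_*^{-1}-K^{-1})^{-1}$ is positive. Consider the line of theories $S=\tau S_0$. By \eqref{Delta}, $\Delta$ is strictly increasing in $\tau$, and equals $\Delta_*$ at $\tau=1$.

For $\tau>1$, property (a) makes every vortex irrelevant. The theory has $c=N$ all the way to the free fermions at $\tau=\infty$. At $\tau=1$ exactly one cosine is marginal. For $\tau<1$ it is relevant, and property (b) carries the cascade through $P_1\subset P_2\subset\dots\subset P_N=\Z^N$. The theory is gapped, with a unique symmetric ground state.

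Apart from $\Delta_*(\nu_{(1)})=2$, which fixes the critical value of $\tau$, all the conditions are strict inequalities. They survive a small change in $S_0$, and the corrections in $e/M$.

We conclude that \emph{every faithful anomaly-free $U(1)^N$ symmetry obeying \eqref{stable} admits symmetric mass generation through a single BKT transition, for an open set of Higgs sectors}. Within the regime \eqref{regime}, the hypothesis cannot be weakened, because without it there is no $c=N$ phase to start from.

\appendix
\section{Appendix: Constructing the Higgs sector}\label{app}

Let $K$ be a positive form with $K(\nu)\ge3$ for all non-zero $\nu\in\Z^N$. We construct $\Delta_*<K$ with properties (a) and (b).

Call a positive form $\Delta$ \emph{admissible} if $\Delta<K$ and $\Delta(\nu)\ge2$ for all non-zero $\nu\in\Z^N$. Call $\nu$ \emph{marginal} if $\Delta(\nu)=2$. Only finitely many lattice vectors lie below any given norm. So, under a small enough change of $\Delta$, all vectors of norm greater than 2 keep that property.

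\paragraph{Step 1: the marginal vectors can be made to span.}
This step is the well-rounded retraction of Ash \cite{ash}. Start from the admissible form $\frac34K$. Let $W$ be the span of the marginal vectors, which is initially zero. If $W\neq\R^N$, keep the form fixed on $W$ and multiply it by $s$ on the orthogonal complement, lowering $s$ from 1.

As $s\to0$ the determinant tends to zero. By Minkowski's theorem, some non-zero lattice vector eventually has norm below 2, and it cannot lie in $W$. Stop at the first $s$ for which a vector outside $W$ becomes marginal. The form is still admissible and $W$ has grown. After at most $N$ rounds, $W=\R^N$.

\paragraph{Step 2: they can be made connected.}
Join two marginal vectors by an edge if they are not $\Delta$-orthogonal. Let $W_1,\dots,W_t$ be the spans of the connected components of this graph. They are mutually orthogonal, so $\R^N=W_1\oplus\dots\oplus W_t$.

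Pick a marginal vector $x_i$ in each component. Choose a symmetric bilinear form $b$ that vanishes on each $W_i\times W_i$ and has $b(x_i,x_{i+1})\neq0$. For small $\epsilon\neq0$, the form $\Delta+\epsilon b$ is admissible and has the same marginal vectors. The old edges persist, and each $x_i$ is now joined to $x_{i+1}$. We rename this form $\Delta$. Its graph is connected.

\paragraph{Step 3: ordering them.}
Take any marginal vector as $\nu_{(1)}$. Suppose that $\nu_{(1)},\dots,\nu_{(j)}$ have been chosen, with span $U\neq\R^N$. Some marginal vectors lie in $U$ and, by Step 1, some do not. By Step 2, an edge joins these two sets. So there is a marginal vector $\nu_{(j+1)}\notin U$ that is not orthogonal to $U$. Projecting away from $U$ strictly shortens it, and hence $\Delta_{P_j}(\nu_{(j+1)})<2$. This gives (b).

\paragraph{Step 4: leaving one marginal pair.}
Let $b'$ be a positive semi-definite form whose kernel is $\R\nu_{(1)}$, and set $\Delta_*=\Delta+\epsilon'b'$. For small $\epsilon'>0$, the strict inequalities (b) and $\Delta_*<K$ still hold. Every lattice vector not parallel to $\nu_{(1)}$ now has norm greater than 2. As $\nu_{(1)}$ is a shortest vector, those parallel to it are integer multiples of it, and only $\pm\nu_{(1)}$ have norm 2. This gives (a), and completes the construction.

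\end{document}
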